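\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,booktabs,textcomp}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\omult}{\operatorname{omult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
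\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\msF}{\mathsf{F}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\title[K-stability of birationally rigid Fano 3-fold WCIs]{A short proof of K-stability of birationally rigid Fano 3-fold weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Okada's theorem that birationally rigid well-formed and quasismooth Fano 3-fold weighted complete intersections of codimension 2 are K-stable.
It combines Corti's inequality with a B\'ezout estimate on the affine cone, and uses neither maximal centers nor flags.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

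The ground field is $\mbC$, and Fano varieties are understood to be $\mbQ$-factorial with terminal singularities.
A Fano variety $X$ of Picard number $1$ is called \textit{birationally rigid} when every Mori fiber space birational to $X$ is isomorphic to $X$.
This property is governed by the singularities of anticanonical $\mbQ$-divisors, and so is K-stability.
The two are expected to be related as follows.

\begin{Conj}[{\cite[Conjecture~1.9]{KOW18}}]
\label{conj:BRKst}
Birational rigidity of a Fano variety implies its K-stability.
\end{Conj}

We are concerned with well-formed and quasismooth Fano $3$-fold weighted complete intersections (WCIs), intersections with a linear cone being excluded as usual.
Their codimension is at most $3$ (see \cite{IF00}, \cite{CCC11}).
In codimension $1$, the birationally rigid ones are those of index $1$ (\cite{CP17}, \cite{ACP21}), and these are K-stable (\cite{CO}).
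In codimension $3$, there are only the intersections of three quadrics, which are K-stable (\cite[Theorem~C]{AZ23}).
In codimension $2$, explicit Sarkisov links rule out all but $19$ families.

\begin{Thm}[{\cite{Oka14}, \cite{DG}; see also \cite{DGO} and \cite[\S 1]{Oka26}}]
\label{thm:classif}
A birationally rigid well-formed and quasismooth Fano $3$-fold WCI of codimension $2$ is a member of one of the $19$ families in \emph{Table~\ref{table:families}}.
\end{Thm}

Zhuang \cite{Zhu20} proved K-stability for family \textnumero~1, the intersections of a quadric and a cubic in $\mbP^5$.
Kim, Okada and Won \cite{KOW18} treated general members of the other $18$ families.
Okada recently treated all their members, and so settled the last case of Conjecture~\ref{conj:BRKst} for these WCIs.

\begin{Thm}[{\cite[Theorem~1.5]{Oka26}}]
\label{thm:Kst}
Every birationally rigid well-formed and quasismooth Fano $3$-fold WCI of codimension $2$ is K-stable.
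\end{Thm}

The proof in \cite{Oka26} first completes the classification of maximal centers.
It then estimates local alpha invariants at most points and applies the Abban--Zhuang method at the remaining ones, with a flag adapted to the equations in each case.
Morita \cite{Mor26} has since proved K-stability for the $66$ non-rigid families of codimension $2$ and index $1$, again by the Abban--Zhuang method.

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:Kst}.
As in \cite{Oka26}, we use Theorem~\ref{thm:classif} to obtain the list of families.
Birational rigidity plays no further role, and we prove the following without appealing to any earlier result on these families.

\begin{Thm}
\label{thm:19}
Every well-formed and quasismooth Fano $3$-fold $X$ in one of the $19$ families of \emph{Table~\ref{table:families}} is K-stable.
\end{Thm}

Here is the idea.
Let $E$ be an exceptional prime divisor over $X$, and let $\bar{\tau} \ge \bar{\eta}$ be its pseudoeffective and movable thresholds, divided by the log discrepancy of $E$.
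By an inequality of Zhuang, it is enough to show that $\bar{\tau} + 2 \bar{\eta} < 4$.
We do not try to bound the two thresholds sharply one at a time.
Instead we apply Corti's inequality to two divisors whose orders along $E$ may differ, which bounds the \emph{product}: $\bar{\tau} \bar{\eta} \le 3/2$.
After that, the weak estimate $\bar{\tau} < 3$ is sufficient.
Both bounds come from cutting cycles on the affine cone by coordinate hyperplanes, which makes no distinction between smooth and singular points of $X$.
The second bound needs a short extra argument for one coordinate divisor, and for families \textnumero~1 and \textnumero~8.

The closest earlier work is \cite{Zhu20}, which builds on \cite{SZ19}.
Lemma~\ref{lem:Zhuang} is taken from there, where it is applied to family \textnumero~1, and so is the use of Nadel vanishing in Proposition~\ref{prop:H}.
The estimates of \S \ref{sec:mult} are a variant of those of Johnson and Koll\'ar \cite[Proposition~11]{JK01}; see also \cite{Ara02} for the use of a finite projection.
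Lemma~\ref{lem:H} is the weighted form of a result of Ishii \cite{Ish82}, and it also appears in \cite{Oka26} and \cite{Mor26}.
We include proofs of all four.

The paper is organized as follows.
In \S \ref{sec:prelim}, we fix notation and recall the general inequalities that we need.
In \S \ref{sec:mult}, we bound multiplicities of cycles on $X$.
In \S \ref{sec:div}, we bound the order of vanishing of a single anticanonical $\mbQ$-divisor.
Theorems~\ref{thm:19} and \ref{thm:Kst} are proved in \S \ref{sec:proof}, and the families are listed in \S \ref{sec:table}.

\section{Preliminaries}
\label{sec:prelim}

From now on,
\[
X = X_{d_1, d_2} = (\msF_1 = \msF_2 = 0) \subset \mbP (a_0, \dots, a_5)
\]
is as in Theorem~\ref{thm:19}, where $\deg \msF_i = d_i$ and the coordinates $x_0, \dots, x_5$ have weights $a_0 \le \dots \le a_5$.

\subsection{Basics on weighted complete intersections}
\label{sec:WCI}

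We refer to \cite{Dol82} and \cite{IF00} for the standard facts in this subsection.
The class $A \coloneqq -K_X$ corresponds to $\mcO_X (1)$, and we have
\[
\Cl (X) = \mbZ A, \qquad (A^3) = \frac{d_1 d_2}{a_0 \cdots a_5}.
\]
Let $C_X \subset \mbA^6$ be the affine cone over $X$, with its $\mbG_m$-action.
Quasismoothness means that $d \msF_1$ and $d \msF_2$ are linearly independent at each point of $C_X \setminus \{0\}$.
A point $\msp \in X$ whose orbit in $C_X$ has a stabilizer of order $r$ is a terminal quotient singularity of type $\frac{1}{r} (1, b, r-b)$ for some $b$, the smooth points being those with $r = 1$.
There are only finitely many singular points.

Let $\msq = (q_0, \dots, q_5) \in C_X \setminus \{0\}$ lie over $\msp \in X$.
Choose $j$ with $q_j \ne 0$ and set $V \coloneqq C_X \cap (x_j = q_j)$.
The action map $\mbG_m \times V \to C_X$ is \'etale, so that $V$ is smooth.
The map $V \to X \cap (x_j \ne 0)$ is the quotient by $\bmu_{a_j}$, and it is \'etale over the smooth locus of $X$.
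We call $\msq \in V$ a \textit{chart} at $\msp$.

\begin{Def}
Let $Z$ be an effective $\mbQ$-cycle on $X$ of pure dimension $1$ or $2$.
We write $C_Z$ for the cycle on $C_X$ obtained by replacing each component of $Z$ with its cone, and $Z_V$ for the pullback of $Z$ to $V$.
The \textit{orbifold multiplicity} of $Z$ at $\msp$ is
\[
\omult_{\msp} (Z) \coloneqq \mult_{\msq} (Z_V) = \mult_{\msq} (C_Z).
\]
\end{Def}

The two multiplicities agree because $C_Z$ pulls back to $\mbG_m \times Z_V$ under the action map.
We will use freely that, when two effective cycles on a smooth variety meet properly, the multiplicity of their intersection at a point is at least the product of their multiplicities (\cite[Corollary~12.4]{Ful98}).

\begin{Def}
We denote by $\mcD$ the set of $\mbQ$-divisors $\frac{1}{k} G$, where $k$ is a positive integer and $G \in |k A|$ is a prime divisor.
\end{Def}

Since $\Cl (X) = \mbZ A$, every effective $\mbQ$-divisor $D \sim_{\mbQ} A$ is a convex combination of members of $\mcD$.

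\subsection{Methods for estimating orders of vanishing}

For a prime divisor $E$ over $X$, we write $A_X (E)$ for its log discrepancy.
We call $E$ \textit{exceptional} if its center on $X$ is a point or a curve.
The second assertion below is a form of Corti's inequality.

\begin{Lem}
\label{lem:local}
Let $E$ be an exceptional prime divisor over $X$ and $\msp$ a closed point of its center.
\begin{enumerate}
\item If $D$ is an effective $\mbQ$-divisor and $m$ is a positive integer such that $\omult_{\msp} (D) \le m$, then $\ord_E (D) < m A_X (E)$.
\item If $D_1$ and $D_2$ are effective $\mbQ$-divisors without common components, then
\[
4 \ord_E (D_1) \ord_E (D_2) \le A_X (E)^2 \omult_{\msp} (D_1 \cdot D_2).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\msq \in V$ be a chart at $\msp$.
The quotient map is \'etale in codimension $1$.
Hence there are an exceptional prime divisor $E'$ over $V$ whose center contains $\msq$, and an integer $e > 0$, such that $A_V (E') = e A_X (E)$ and $\ord_{E'} (D_V) = e \ord_E (D)$ for all $D$ (see the proof of \cite[Proposition~5.20]{KM98}).
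So we may work on the smooth germ $\msq \in V$, where we write $E, D, D_i$ for $E', D_V, (D_i)_V$.

(1)
The divisor $\frac{1}{m} D$ has multiplicity at most $1$ at every point near $\msq$.
Therefore the pair $(V, \frac{1}{m} D)$ is canonical near $\msq$ (\cite[3.14.1]{Kol97}), and $\ord_E (D) \le m (A_V (E) - 1)$.

(2)
We may assume that both orders are positive.
The inequality is unaffected by scaling $D_1$ and $D_2$ separately.
Thus we may assume that $D_i = (f_i = 0)$ for regular functions $f_1, f_2$ with $\ord_E (f_1) = \ord_E (f_2) = n$.
The ideal $\mfa \coloneqq (f_1, f_2)$ then satisfies $\lct_{\msq} (\mfa) \le A_V (E)/n$.
Let $T \subset V$ be a general smooth surface through $\msq$.
The ideal $\mfa|_T$ has finite colength in $\mcO_{T, \msq}$, and its multiplicity is
\[
e (\mfa|_T) = (D_1 \cdot D_2 \cdot T)_{\msq} = \mult_{\msq} (D_1 \cdot D_2).
\]
An ideal of finite colength on a smooth surface germ, with log canonical threshold $c$, has multiplicity at least $4/c^2$ (\cite[Theorem~3.1]{Cor00}, \cite[Theorem~0.1]{dFEM04}).
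Moreover $\lct_{\msq} (\mfa|_T) \le \lct_{\msq} (\mfa)$ by the restriction theorem (\cite[\S 9.5.A]{Laz04}).
Hence $\mult_{\msq} (D_1 \cdot D_2) \ge 4 n^2/A_V (E)^2$.
\end{proof}

\subsection{Methods for proving K-stability}

Let $E$ be a prime divisor over $X$, lying on a resolution $\varphi \colon Y \to X$.
We set
\[
S_X (E) \coloneqq \frac{1}{(A^3)} \int_0^{\infty} \vol (\varphi^*A - t E) \, d t.
\]

\begin{Thm}[{\cite{Fuj19}, \cite{Li17}}]
\label{thm:FL}
If $S_X (E) < A_X (E)$ for every prime divisor $E$ over $X$, then $X$ is K-stable.
\end{Thm}

\begin{Def}
For an exceptional prime divisor $E$ over $X$, we set
\[
\tau (E) \coloneqq \sup_{D \in \mcD} \ord_E (D), \qquad
\eta (E) \coloneqq \sup_{\substack{D_1, D_2 \in \mcD \\ D_1 \ne D_2}} \min \{\ord_E (D_1), \ord_E (D_2)\}.
\]
\end{Def}

These are the \textit{pseudoeffective threshold} and the \textit{movable threshold} of $E$.
The center of $E$ lies on more than one prime divisor, so that $0 < \eta (E) \le \tau (E) < \infty$.

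\begin{Rem}
\label{rem:D0}
At most one member of $\mcD$ has order greater than $\eta (E)$ along $E$.
Hence, if $\eta (E) < \tau (E)$, then there is $D_0 \in \mcD$ such that
\[
\tau (E) = \ord_E (D_0), \qquad \eta (E) = \sup_{D \in \mcD \setminus \{D_0\}} \ord_E (D).
\]
\end{Rem}

\begin{Lem}[{\cite[Lemma~4.2]{Zhu20}}]
\label{lem:Zhuang}
For an exceptional prime divisor $E$ over $X$, we have $S_X (E) \le \frac{1}{4} \tau (E) + \frac{1}{2} \eta (E)$.
\end{Lem}

\begin{proof}
We recall the argument.
Write $\tau = \tau (E)$, $\eta = \eta (E)$ and $f (t) = \vol (\varphi^*A - t E)$.
By the theory of restricted volumes, $f$ is differentiable on $(0, \tau)$ and the function $g \coloneqq (-f')^{1/2}$ is concave there (see \cite[Lemma~2.5]{AZ23}).
Integration by parts gives
\[
S_X (E) = \int_0^{\tau} t g (t)^2 \, d t \Big/ \int_0^{\tau} g (t)^2 \, d t.
\]
Define a function $h$ on $(0, \tau)$ by $h (t) = t/\eta$ for $t \le \eta$ and $h (t) = (\tau - t)/(\tau - \eta)$ for $t > \eta$.
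We claim that $g/h$ is nonincreasing.
For $t \le \eta$, this holds because $g$ is concave and nonnegative.

Suppose that $\eta < \tau$, and let $D_0$ be as in Remark~\ref{rem:D0}.
Take a rational number $t \in (\eta, \tau)$ and write $t = \lambda \tau + (1 - \lambda) \eta$, so that $1 - \lambda = h (t)$.
By the same remark, any effective $D \sim_{\mbQ} A$ with $\ord_E (D) \ge t$ satisfies $D \ge \lambda D_0$, and hence
\[
\varphi^*D - t E \ge \lambda (\varphi^*D_0 - \tau E) \ge 0.
\]
Removing this fixed part from $\varphi^*A - t E$ does not change the volume, and it leaves the class $(1 - \lambda) (\varphi^*A - \eta E)$.
Thus $f (t) = h (t)^3 f (\eta)$.
By continuity this holds on $[\eta, \tau)$, so that $g/h$ is constant there.
The claim follows.

Set $s \coloneqq \frac{1}{4} \tau + \frac{1}{2} \eta \in (0, \tau)$.
We compute $\int_0^{\tau} h^2 \, d t = \tau/3$ and $\int_0^{\tau} t h^2 \, d t = s \tau/3$.
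By the claim,
\[
\int_0^{\tau} (t - s) g (t)^2 \, d t \le \frac{g (s)^2}{h (s)^2} \int_0^{\tau} (t - s) h (t)^2 \, d t = 0,
\]
which means that $S_X (E) \le s$.
\end{proof}

\section{Multiplicities of cycles}
\label{sec:mult}

We set
\[
H \coloneqq X \cap (x_0 = 0), \qquad m_X \coloneqq a_0 a_3 a_4 (A^3).
\]
The goal of this section is the following estimate, in which the coordinates are chosen as in Lemma~\ref{lem:finite} below.
We keep such coordinates for the rest of the paper.

\begin{Thm}
\label{thm:mult}
Let $\msp$ be any point of $X$.
\begin{enumerate}
\item For distinct $D_1, D_2 \in \mcD$, we have $\omult_{\msp} (D_1 \cdot D_2) \le m_X$.
\item For $D \in \mcD$ with $\Supp (D) \not\subset H$, we have $\omult_{\msp} (D) \le m_X$.
\end{enumerate}
\end{Thm}

\begin{Lem}
\label{lem:finite}
After a linear change of the coordinates of weight $a_5$, the coordinates $x_0, \dots, x_4$ have no common zero on $X$, and they define a finite morphism $C_X \to \mbA^5$.
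\end{Lem}

\begin{proof}
Let $I$ be the ideal generated by the coordinates of weight less than $a_5$, and let $L \subset \mbP (a_0, \dots, a_5)$ be its zero locus.
We claim that $L \not\subset X$.
For family \textnumero~1 this is clear, as $L = \mbP^5$.
In every other family we have $d_2 = 2 a_5$, so that a monomial of degree $d_2$ which lies in $I$ must lie in $I^2$.
If $L \subset X$, then $\msF_2 \in I^2$, and $d \msF_2$ vanishes on the cone over $L$.
This contradicts quasismoothness, and the claim is proved.

We can therefore arrange that $(0\!:\!\cdots\!:\!0\!:\!1) \notin X$.
Then one of $\msF_1, \msF_2$ is monic in $x_5$ up to a scalar, which gives finiteness.
\end{proof}

We regard $\mbA^6$ as the open subset $(u \ne 0)$ of $\mbP (1, a_0, \dots, a_5)$, where $u$ is a new coordinate of weight $1$.
For a subvariety $W \subset \mbA^6$ of dimension $k$ with closure $\overline{W}$, we set
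\[
\deg W \coloneqq (\mcO (1)^k \cdot \overline{W}),
\]
and we extend this to cycles by linearity.
A point has degree $1$.
If $Z \subset X$ is an irreducible curve or surface, then its general point has trivial stabilizer, so that $(u = 0)$ cuts out $Z$ on $\overline{C_Z}$ with multiplicity $1$.
Hence
\begin{equation}
\label{eq:degcone}
\deg C_Z = (A^{\dim Z} \cdot Z).
\end{equation}

\begin{proof}[Proof of \emph{Theorem~\ref{thm:mult}}]
Let $\msq = (q_0, \dots, q_5) \in C_X$ be a point over $\msp$.
Suppose that $W \subset C_X$ is a subvariety on which the coordinate $x_i$ is not constant.
Then $W' \coloneqq W \cdot (x_i = q_i)$ is an effective cycle of dimension $\dim W - 1$, and
\begin{equation}
\label{eq:cut}
\mult_{\msq} (W) \le \mult_{\msq} (W'), \qquad \deg W' \le a_i \deg W.
\end{equation}
The first inequality holds because the hyperplane passes through $\msq$.
The second holds because $W'$ is the affine part of the effective cycle $\overline{W} \cdot (x_i = q_i u^{a_i})$, which has degree $a_i \deg W$.

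For an effective $0$-cycle, the multiplicity at $\msq$ is at most the degree.
By Lemma~\ref{lem:finite}, one of $x_0, \dots, x_4$ is nonconstant on any given curve in $C_X$, and one of $x_0, \dots, x_3$ is nonconstant on any given surface in $C_X$.
Applying \eqref{eq:cut} to each component, we obtain in turn
\[
\mult_{\msq} (W) \le
\begin{cases}
a_4 \deg W, & \text{for every effective $1$-cycle $W$ on $C_X$}, \\
a_3 a_4 \deg W, & \text{for every effective $2$-cycle $W$ on $C_X$}.
\end{cases}
\]

By \eqref{eq:degcone}, the cone over $D_1 \cdot D_2$ is a $2$-cycle of degree $(A^3)$.
Its multiplicity at $\msq$ is therefore at most $a_3 a_4 (A^3) \le m_X$, which proves (1).

In (2), the function $x_0$ is homogeneous of positive degree and does not vanish identically on the cone $C_D$.
Hence it is not constant there.
One more application of \eqref{eq:cut}, with $i = 0$, gives $\mult_{\msq} (C_D) \le a_0 a_3 a_4 \deg C_D = m_X$.
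\end{proof}

\section{Singularities of anticanonical divisors}
\label{sec:div}

In this section we prove the following.

\begin{Thm}
\label{thm:three}
For every $D \in \mcD$ and every exceptional prime divisor $E$ over $X$, we have $\ord_E (D) < 3 A_X (E)$.
\end{Thm}

We fix $D$ and $E$ as in the statement, and a closed point $\msp$ of the center of $E$.

\subsection{Divisors supported on $H$}

\begin{Lem}
\label{lem:H}
The divisor $H$ is smooth outside a finite set.
\end{Lem}

\begin{proof}
Assume otherwise.
Since $\Sing (X)$ is finite, the scheme $C_X \cap (x_0 = 0)$ is then singular along the cone $C_{\Gamma}$ over some irreducible curve $\Gamma \subset X$.
The differentials $d \msF_1$ and $d \msF_2$ are independent at every point of $C_{\Gamma} \setminus \{0\}$.
Hence there are unique regular functions $\lambda_1, \lambda_2$ on $C_{\Gamma} \setminus \{0\}$ such that
\[
d x_0 = \lambda_1 \, d \msF_1 + \lambda_2 \, d \msF_2
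\]
as cotangent vectors of $\mbA^6$.
By uniqueness, $\lambda_i$ is homogeneous of degree $a_0 - d_i < 0$.
A suitable power of $\lambda_i$ is thus a section of a line bundle of negative degree on the projective curve $\Gamma$.
It follows that $\lambda_1 = \lambda_2 = 0$, which is absurd because $d x_0 \ne 0$.
\end{proof}

\begin{Prop}[{cf.\ \cite[Theorem~1.6]{Zhu20}}]
\label{prop:H}
If $\Supp (D) \subset H$, then $\ord_E (D) \le 2 A_X (E)$.
\end{Prop}

\begin{proof}
Let $0 < c < 1$ be a rational number.
It is enough to show that $c \ord_E (D) < 2 A_X (E)$.
The coefficient of $D$ is at most $1$, so that $(X, c D)$ is klt outside a finite set by Lemma~\ref{lem:H}.
We may therefore assume that the center of $E$ is the point $\msp$.

The multiplier ideal $\mcJ \coloneqq \mcJ (X, c D)$ defines a finite subscheme of $X$.
Since $-(K_X + c D) \sim_{\mbQ} (1 - c) A$ is ample, Nadel vanishing (\cite[Theorem~9.4.17]{Laz04}) gives $H^1 (X, \mcJ) = 0$.
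Hence $\mbC = H^0 (X, \mcO_X)$ surjects onto $H^0 (X, \mcO_X/\mcJ)$, and the subscheme has length at most $1$.
In particular $\mcJ_{\msp}$ contains the maximal ideal $\mfm_{\msp}$.
By the definition of $\mcJ$, this implies
\[
c \ord_E (D) < A_X (E) + \ord_E (\mfm_{\msp}).
\]

It remains to see that $\ord_E (\mfm_{\msp}) \le A_X (E)$, which can be checked analytically.
Write the germ $\msp \in X$ as the quotient of $\mbC^3_{y_1, y_2, y_3}$ of type $\frac{1}{r} (1, b, r - b)$, where $r \ge 1$.
The function $y_2 y_3$ is invariant and lies in $\mfm_{\msp}$.
The pair $(\mbC^3, (y_2 y_3 = 0))$ is log canonical, and so is its quotient (\cite[Proposition~5.20]{KM98}).
Hence $\ord_E (\mfm_{\msp}) \le \ord_E (y_2 y_3) \le A_X (E)$.
\end{proof}

\subsection{Families other than \textnumero~1 and 8}

For these $17$ families we have $m_X \le 3$ by Table~\ref{table:families}.
If $\Supp (D) \subset H$, then Proposition~\ref{prop:H} applies.
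Otherwise $\omult_{\msp} (D) \le 3$ by Theorem~\ref{thm:mult}(2), and $\ord_E (D) < 3 A_X (E)$ by Lemma~\ref{lem:local}(1).

\subsection{Family \textnumero~8}
\label{sec:No8}

Let $X = X_{4, 6} \subset \mbP (1, 1, 2, 2, 2, 3)$.
We show that $\ord_E (D) \le 2 A_X (E)$.
After a linear change of $x_0$ and $x_1$, we may assume that $\msp \in H$.
By Proposition~\ref{prop:H}, we may also assume that $\Supp (D) \not\subset H$.
Then $\Gamma \coloneqq D \cdot H$ is an effective $1$-cycle with $(A \cdot \Gamma) = 1$ and $\omult_{\msp} (\Gamma) \ge \omult_{\msp} (D)$.

By Lemma~\ref{lem:finite}, the sections $x_0^2, x_1^2, x_2, x_3, x_4$ have no common zero on $X$.
Hence $2 A$ is an ample and base point free Cartier divisor, and the index $r$ of the point $\msp$ is $1$ or $2$.
A general member $G \in |2 A|$ through $\msp$ contains no component of $\Gamma$.
We have $\omult_{\msp} (G) \ge r$: when $r = 2$, the point is of type $\frac{1}{2} (1, 1, 1)$, and a local equation of $G$ pulls back to an even function.
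A chart $\msq \in V$ at $\msp$ has local degree $r$ over $X$, so that
\[
2 = (G \cdot \Gamma) \ge \frac{1}{r} (G_V \cdot \Gamma_V)_{\msq} \ge \omult_{\msp} (\Gamma) \ge \omult_{\msp} (D).
\]
We conclude by Lemma~\ref{lem:local}(1).

\subsection{Family \textnumero~1}

Let $X = X_{2, 3} \subset \mbP^5$.
We use the classical device of intersecting with a tangent hyperplane section.
The hyperplanes containing the embedded tangent space of $X$ at $\msp$ cut out a pencil of divisors that are singular at $\msp$.
They are prime because $\Cl (X) = \mbZ A$, and thus they belong to $\mcD$.
Choose one of them, $G$, which is different from $D$.
By Theorem~\ref{thm:mult}(1),
\[
2 \mult_{\msp} (D) \le \mult_{\msp} (D \cdot G) \le 6,
\]
and Lemma~\ref{lem:local}(1) gives $\ord_E (D) < 3 A_X (E)$.
This finishes the proof of Theorem~\ref{thm:three}.

\section{Proof of K-stability}
\label{sec:proof}

\begin{proof}[Proof of \emph{Theorem~\ref{thm:19}}]
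We verify the condition of Theorem~\ref{thm:FL}.
If $E$ is a prime divisor on $X$, then $E \sim k A$ for some $k \ge 1$, and
\[
S_X (E) = \int_0^{1/k} (1 - k t)^3 \, d t = \frac{1}{4 k} < 1 = A_X (E).
\]

Let $E$ be exceptional, and set $\bar{\tau} \coloneqq \tau (E)/A_X (E)$ and $\bar{\eta} \coloneqq \eta (E)/A_X (E)$.
By Lemma~\ref{lem:local}(2) and Theorem~\ref{thm:mult}(1), any two distinct $D_1, D_2 \in \mcD$ satisfy
\[
4 \ord_E (D_1) \ord_E (D_2) \le m_X A_X (E)^2.
\]
We can choose $D_1$ and $D_2$ whose orders are arbitrarily close to $\tau (E)$ and $\eta (E)$, respectively.
This follows from the definition of $\eta (E)$ if $\eta (E) = \tau (E)$, and from Remark~\ref{rem:D0} otherwise.
Since $m_X \le 6$ by Table~\ref{table:families}, we obtain
\begin{equation}
\label{eq:product}
\bar{\tau} \bar{\eta} \le \frac{m_X}{4} \le \frac{3}{2}.
\end{equation}

If $\bar{\tau} < 4/3$, then Lemma~\ref{lem:Zhuang} gives $S_X (E)/A_X (E) \le \frac{3}{4} \bar{\tau} < 1$.
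Suppose that $\bar{\tau} \ge 4/3$.
Then $\bar{\eta} \le 9/8 < \bar{\tau}$ by \eqref{eq:product}.
By Remark~\ref{rem:D0}, the supremum $\tau (E)$ is attained by a member of $\mcD$, so that $\bar{\tau} < 3$ by Theorem~\ref{thm:three}.
Now Lemma~\ref{lem:Zhuang} and \eqref{eq:product} give
\[
\frac{S_X (E)}{A_X (E)} \le \frac{\bar{\tau}}{4} + \frac{3}{4 \bar{\tau}} = 1 - \frac{(\bar{\tau} - 1) (3 - \bar{\tau})}{4 \bar{\tau}} < 1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \emph{Theorem~\ref{thm:Kst}}]
Combine Theorems~\ref{thm:classif} and \ref{thm:19}.
\end{proof}

\begin{Rem}
The proof also gives an explicit bound for $\delta (X) = \inf_E A_X (E)/S_X (E)$: outside family \textnumero~1, we have $\delta (X) \ge 8/7$.
Indeed, $S_X (E)/A_X (E) \le 3/4$ unless $E$ is exceptional and $\bar{\tau} \ge 1$.
In that case the ratio is at most $\bar{\tau}/4 + m_X/(8 \bar{\tau})$, which is a convex function of $\bar{\tau}$.
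When $m_X \le 3$, this function is at most $7/8$ on $[1, 3]$.
For family \textnumero~8, we have $m_X = 4$ and $\bar{\tau} \le 2$ by \S \ref{sec:No8}, and the function is at most $3/4$ on $[1, 2]$.
\end{Rem}

\section{Table}
\label{sec:table}

Table~\ref{table:families} lists the $19$ families, numbered as in \cite{IF00}, together with the number $m_X = a_0 a_3 a_4 (A^3)$.
Apart from the description of families \textnumero~1 and \textnumero~8, the proof uses only the following features of the list.
\begin{itemize}
\item In every family, $a_0 + \dots + a_5 - d_1 - d_2 = 1$, $a_0 < d_1 \le d_2$ and $m_X \le 6$.
\item Outside family \textnumero~1, we have $d_2 = 2 a_5$.
\item Outside families \textnumero~1 and \textnumero~8, we have $m_X \le 3$.
\end{itemize}

\begingroup
\renewcommand{\arraystretch}{1.15}
\begin{table}[htb]
\caption{The 19 families}
\label{table:families}
\centering
\begin{tabular}{clcc}
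\toprule
\textnumero & $X_{d_1,d_2} \subset \mbP (a_0,\dots,a_5)$ & $(A^3)$ & $m_X$ \\
\midrule
1 & $X_{2,3} \subset \mbP (1,1,1,1,1,1)$ & $6$ & $6$ \\
8 & $X_{4,6} \subset \mbP (1,1,2,2,2,3)$ & $1$ & $4$ \\
14 & $X_{6,6} \subset \mbP (1,2,2,2,3,3)$ & $1/2$ & $3$ \\
20 & $X_{6,8} \subset \mbP (1,2,2,3,3,4)$ & $1/3$ & $3$ \\
24 & $X_{6,10} \subset \mbP (1,2,2,3,4,5)$ & $1/4$ & $3$ \\
31 & $X_{8,10} \subset \mbP (1,2,3,4,4,5)$ & $1/6$ & $8/3$ \\
37 & $X_{8,12} \subset \mbP (1,2,3,4,5,6)$ & $2/15$ & $8/3$ \\
45 & $X_{10,12} \subset \mbP (1,2,4,5,5,6)$ & $1/10$ & $5/2$ \\
47 & $X_{10,12} \subset \mbP (1,3,4,4,5,6)$ & $1/12$ & $5/3$ \\
51 & $X_{10,14} \subset \mbP (1,2,4,5,6,7)$ & $1/12$ & $5/2$ \\
59 & $X_{12,14} \subset \mbP (1,4,4,5,6,7)$ & $1/20$ & $3/2$ \\
60 & $X_{12,14} \subset \mbP (2,3,4,5,6,7)$ & $1/30$ & $2$ \\
64 & $X_{12,16} \subset \mbP (1,2,5,6,7,8)$ & $2/35$ & $12/5$ \\
71 & $X_{14,16} \subset \mbP (1,4,5,6,7,8)$ & $1/30$ & $7/5$ \\
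75 & $X_{14,18} \subset \mbP (1,2,6,7,8,9)$ & $1/24$ & $7/3$ \\
76 & $X_{12,20} \subset \mbP (1,4,5,6,7,10)$ & $1/35$ & $6/5$ \\
78 & $X_{16,18} \subset \mbP (1,4,6,7,8,9)$ & $1/42$ & $4/3$ \\
84 & $X_{18,30} \subset \mbP (1,6,8,9,10,15)$ & $1/120$ & $3/4$ \\
85 & $X_{24,30} \subset \mbP (1,8,9,10,12,15)$ & $1/180$ & $2/3$ \\
\bottomrule
\end{tabular}
\end{table}
\endgroup

\end{document}
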